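# Strong coupling to optical phonons in the one-dimensional t-J model: A staircase of phase separation boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously where the one-dimensional $t$-$J$ Holstein model separates into an undoped and a hole-rich phase when the polaron binding energy $E_B$ is large. The chain is infinite, and the phonons are dynamical and untruncated. For hole doping $1/(m+3)<\delta<1/(m+1)$, $m=0,2,4,\dots$, the boundary is asymptotically $J_c=c_m t\,(t/E_B)^{2m+1}$, with explicit $c_m$. Between successive steps the hole-rich phase has doping exactly $1/3,1/5,1/7,\dots$, with a charge gap and a spin gap. At these dopings, any strip of dominant superconducting fluctuations bordering phase separation has vanishing relative width. At arbitrary coupling, the threshold for complete separation is monotone in $E_B$ and in the ionic mass.

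PACS numbers: 71.10.Fd, 71.27.+a, 71.38.-k, 74.20.Mn

---

Holes doped into a Mott insulator such as a cuprate interact with both the spins and the lattice. These interactions may pair the holes, but they may also drive them into a hole-rich region. Such phase separation (PS) limits the parameter range available for superconductivity (SC). The $t$-$J$ Holstein chain is a minimal model in which both interactions are present.

Without phonons, the chain separates near $J/t=3$ [1]. Fehrenbacher [2] diagonalized rings of up to 12 sites with two phonon states per site. He found that the electron-phonon (e-ph) coupling moves the PS boundary, and the adjacent strip of dominant SC fluctuations, to smaller $J/t$. He attributed this to the enhanced carrier mass. Strong-coupling studies of the Hubbard-Holstein model [3,4] later obtained, at second order in $t$, a $t$-$J$-$V$ model [5] with $V\simeq t^2/E_B$. This places complete separation at $J$ of order $V$. Recent numerics with a nonlocal e-ph coupling find an undoped antiferromagnet coexisting with a lightly doped phase [6]. For static holes, a magnetic Casimir attraction was argued to destabilize dilute charge order [7]; see also Ref. [8]. We know of no controlled determination of the boundary over the whole doping range.

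In this article we obtain that boundary at strong coupling. Our main results are:

(i) At fixed doping, the boundary falls as a power of $t/E_B$. The exponent takes the values $1,5,9,\dots$ as the doping decreases, and we find every prefactor. Only the first step is visible at second order in $t$.

(ii) Between successive steps, the hole-rich phase is a spin-gapped insulator with an exactly quantized density.

(iii) For all parameters, neither stronger coupling nor heavier ions can raise the threshold for complete separation.

With $\hbar=1$ and hole number $q_i=1-n_i$, the Hamiltonian of the open chain is

$$
H=-t\sum_{i,s}(\tilde c^\dagger_{is}\tilde c_{i+1,s}+\text{h.c.})+J\sum_i\Big(\mathbf S_i\cdot\mathbf S_{i+1}-\tfrac14 n_in_{i+1}\Big)+\Omega\sum_i(a_i+\eta q_i)^\dagger(a_i+\eta q_i). \tag{1}
$$

The operators $\tilde c$ exclude double occupancy, $t>0$, $J\ge0$, and $\eta^2=E_B/\Omega$. This is the model of Ref. [2], up to a constant $E_B$ per hole.

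Cutting a bond costs a bounded energy. Hence the ground state energy per site has a thermodynamic limit $e(\delta)$, convex and continuous in $\delta=1-n$. Let $\delta_c(J)$ be the largest doping such that $e$ is linear on $[0,\delta_c]$. For $0<\delta<\delta_c$ the inverse compressibility vanishes, and the undoped chain coexists with a phase of doping $\delta_c$. This is what we mean by PS. Separation is *complete* if $\delta_c=1$.

Let $\epsilon_\ell$ be the ground state energy of $\sum(\mathbf S_i\cdot\mathbf S_{i+1}-\frac14)$ on an open chain of $\ell$ spins, with $\epsilon_0=\epsilon_1=0$. It is known that $\epsilon_\ell/\ell\to-\ln2$ [9]. Define

$$
s_\ell=\epsilon_\ell+\ell\ln2,\qquad V_\ell=(\ell+2)\,t\Big(\frac{t}{2E_B}\Big)^{2\ell+1},\qquad J_m=\frac{V_m}{s_{m+2}-s_m}\quad(m\text{ even}), \tag{2}
$$

and put $J_{-2}=\infty$. The denominators are positive by Lemma 1 below.

**Theorem.** *Fix $t/\Omega$, an even $m\ge0$, and $0<\theta<1$. There are constants $C,c>0$ such that, for all sufficiently large $\eta$:*

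*(a) If $J\ge(1+\theta)J_m$, then $\delta_c\ge 1/(m+1)-C/\eta$.*

*(b) If $0\le J\le(1-\theta)J_m$, then $\delta_c\le 1/(m+3)+C/\eta$.*

*(c) If $(1+\theta)J_m\le J\le(1-\theta)J_{m-2}$, then $\delta_c=1/(m+1)$ exactly. For $m\ge2$, the chemical potential jumps by at least $cJ$ at this doping, and magnetizing the system costs at least $cJ$ per unit of spin.*

Thus for $1/(m+3)<\delta<1/(m+1)$, the PS boundary obeys $J_c(\delta)/J_m\to1$. From $\epsilon_2=-1$ and $\epsilon_4=-(3+\sqrt3)/2$, the first two steps are

$$
\begin{aligned}
J_0&=\frac{t^2}{(2\ln2-1)E_B}\approx2.59\,\frac{t^2}{E_B}, &&\tfrac13<\delta<1,\\
J_2&=\frac{t^6}{(16\ln2-4-4\sqrt3)E_B^5}\approx6.17\,\frac{t^6}{E_B^5}, &&\tfrac15<\delta<\tfrac13 .
\end{aligned}\tag{3}
$$

The mechanism is that heavy holes cut the spin chain into segments. A segment of $\ell$ spins costs the magnetic energy $Js_\ell$, and the two polarons bounding it repel with energy $V_\ell$. The hole-rich phase selects the length that minimizes the sum. Since the relevant energies are far below $t$ and $\Omega$, the proof must control the hopping to arbitrarily high order.

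Until the theorem is proved we set $\Omega=1$. The constants $C,c$ may change from line to line. They never depend on the system size, on $\eta$, on $J$, or on the pressure $p$ introduced below.

Hopping preserves the order of the electrons. We may therefore describe the chain by $K$ *cells*. Cell $k$ consists of $\ell_k\ge0$ electrons followed by one hole, together with their spins and oscillators. We use three operators:

- $\mathcal N_k$ is the last term of (1), restricted to the cell.
- $A_k$ is the Heisenberg operator of the cell plus $\ell_k\ln2$, so that $A_k\ge s_{\ell_k}$.
- $T_k$ is the hopping of hole $k$. It transfers one site between cells $k$ and $k+1$, with amplitude $-t$.

On a ring of cells, consider

$$
\hat H=\sum_{k=1}^K(\mathcal N_k+T_k+JA_k+p\,\ell_k),\qquad p>0, \tag{4}
$$

with all values of the conserved electron number $N=\sum\ell_k$ allowed. Removing $T_K$, whose norm is at most $2t$, gives $H+(J\ln2+p)N$ on an open chain with $K-1$ holes. Closing the ring therefore does not affect the thermodynamic limit.

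Put $\tilde e(\delta)=e(\delta)+(1-\delta)J\ln2$ and $x=1/\delta-1$. At $N/K\to x$, the energy per cell tends to $\varphi(x)+px$, where $\varphi=\tilde e/\delta$. Since $\tilde e$ is convex and $\tilde e(0)=0$, the function $\varphi$ is nonincreasing, and it is constant precisely for $x\ge x_c\equiv1/\delta_c-1$. Limit points of $N/K$ in ground states of (4) minimize $\varphi+px$. This gives two criteria:

- (I) If ground states have $N/K\le x_+$ for all small $p$, then $x_c\le x_+$. Indeed, $\varphi(x_+)\le\varphi(x)+px$ for every $x$, and we let $p\to0$.
- (II) If ground states have $N/K\ge x_-$ for one $p>0$, then $x_c\ge x_-$. Indeed, $\varphi+px$ increases strictly beyond $x_c$.

We first order the magnetic energies.

**Lemma 1.** $\;0=s_0<s_2<s_4<\dots<s_5<s_3<s_1.$

*Proof.* We use the loop representation of Aizenman and Nachtergaele [10]. After every second spin is rotated, the bond operator $\frac14-\mathbf S_i\cdot\mathbf S_{i+1}$ becomes $\frac12\sum_{s,s'}|ss\rangle\langle s's'|$. A checkerboard Trotter approximation to the partition function is then a sum over sets of rungs on a space-time cylinder. Each rung has a fixed positive weight, and each loop has weight 2.

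Shade the strips belonging to odd bonds. For a chain of odd length, also shade the region beyond the last site. A rung on an odd bond cuts a shaded strip, and a rung on an even bond joins two shaded regions. Regard empty odd slots and occupied even slots as the open edges of a planar graph. The loops are the boundaries of its clusters, so Euler's relation gives

$$\#\text{loops}=2\,\#\text{clusters}+\#\text{open edges}-\#\text{vertices}.$$

The weights thus form a random-cluster measure with cluster weight 4, which satisfies the FKG inequality: increasing events are positively correlated [11].

The event that a given bond carries no rung is increasing for odd bonds and decreasing for even bonds. Its probability is the partition function with that bond cut, divided by the full one. Apply the inequality to bonds $a$ and $a+\ell$ of a chain of $a+\ell+b$ spins. The Trotter and zero-temperature limits give

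$$
(-1)^\ell\big[(\epsilon_{\ell+b}-\epsilon_\ell)-(\epsilon_{a+\ell+b}-\epsilon_{a+\ell})\big]\ge0. \tag{5}
$$

Average over $a=1,\dots,a_0$ and let $a_0\to\infty$. The second difference telescopes, and its average tends to $-b\ln2$. Hence $(-1)^\ell(s_{\ell+b}-s_\ell)\ge0$ for every $b\ge1$. Equality is impossible, because the $\epsilon_\ell$ are algebraic numbers and $\ln2$ is transcendental. ∎

Next we eliminate the hopping. For an arc $X$ of consecutive cells, write $\mathcal N_X=\sum_{k\in X}\mathcal N_k$. Sums over the whole ring are denoted by $\mathcal N$ and $T$.

**Lemma 2.** *Fix an integer $r\ge1$. Let $\eta$ be large, and let $K$ be a large multiple of a suitable period depending only on $r$. There is a unitary $W$, conserving $N$ and $S^z$, such that*

$$
W^\dagger\hat HW=\text{const}+\sum_k(\mathcal N_k+JA_k+V_{\ell_k}+p\ell_k)+\sum_kR_k. \tag{6}
$$

*The $R_k$ are periodic in $k$, conserve $N$ and $S^z$, and act on arcs $X_k\ni k$ of bounded length. In every state,*

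$$
|\langle R_k\rangle|\le \frac C\eta\,\big\langle \mathcal N_{X_k}+V_{\ell_k}+J+\eta^{-r}\big\rangle . \tag{7}
$$

*The same bound holds for $e^{\ell_j}R_ke^{-\ell_j}$, for every $j$.*

*Proof. Step 1: removing phonon emission.* We use local Lie-Schwinger transformations with weighted norms, as in Refs. [12]. For an operator $B$ acting on $X$, let

$$\|B\|_*=\|(\mathcal N_X+1)^{-1/2}B(\mathcal N_X+1)^{-1/2}\|.$$

Enlarging $X$ does not increase this norm.

Write $T_k=-t(\tau+\tau^\dagger)$, where $\tau$ moves the hole to the right. Let $\xi=a+a^\dagger$ on the site that the hole leaves. Before the hop, $(\xi+2\eta)^2\le4(\mathcal N_k+1)$. After it, $\xi^2\le4(\mathcal N_k+1)$. The identity $2\eta\tau=\tau(\xi+2\eta)-\xi\tau$ therefore gives

$$
\|T_k\|_*\le4|t|/\eta. \tag{8}
$$

Treat $t$ as a complex variable with $|t|\le\eta$. We claim that $j$ transformations bring $\mathcal N+T$ to the form

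$$
\mathcal N+\sum_{i\le j}\sum_kD_{ik}+\sum_kB_{jk}(t). \tag{9}
$$

Here $D_{ik}\propto t^i$ and $B_{jk}=O(t^{j+1})$. These operators act on bounded arcs, are analytic in $t$, and have $\|\cdot\|_*\le C$ on the disc. For $j=0$, the claim is (8).

For the induction, let $B$ be the term of degree $j+1$ in $B_{jk}$, and let $X$ be its arc. Let $P=P_X$ project on $\mathcal N_X=0$, and put $Q=1-P$ and $G=G_X=Q/\mathcal N_X$. Define

$$S_k=PBG-GBP,\qquad D_{j+1,k}=B+[\mathcal N,S_k]=PBP+QBQ .$$

Since $\|(\mathcal N_X+1)G\|\le2$,

$$\|(\mathcal N_X+1)^{1/2}S_k(\mathcal N_X+1)^{1/2}\|\le4\|B\|_*.$$

Phonon numbers outside $X$ commute with $S_k$. Hence, for every $X'\supset X$, the operators $(\mathcal N_{X'}+1)^{\pm1/2}S_k(\mathcal N_{X'}+1)^{\mp1/2}$ obey the same bound. Conjugation by $e^{S_k}$ thus changes weighted norms by at most a constant factor. This also bounds

$$e^{-S_k}\mathcal Ne^{S_k}-\mathcal N=\int_0^1e^{-wS_k}[\mathcal N,S_k]e^{wS_k}\,dw.$$

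Apply all the $e^{S_k}$, arranged periodically in a bounded number of layers of disjoint arcs. Arcs grow by a bounded amount, the term of degree $j+1$ becomes $D_{j+1,k}$, and all other new terms have higher degree. This proves the claim.

Let $W$ be the product of the first $r$ transformations. It is unitary for real $t$. At the physical value of $t$, Cauchy's estimate gives

$$\|D_{ik}\|_*\le C/\eta,\qquad \|B_{rk}\|_*\le C\eta^{-r-1}.$$

Each Taylor coefficient of $W$, $D_{ik}$ or $S_k$ is a polynomial in the operators $T_k/t$, $P_X$ and $G_X$.

*Step 2: the vacuum blocks are diagonal to all orders in $1/\eta$.* A block $PBP$ contains at most $r$ hops. Hops preserve the spin sequence, and an oscillator that no hole visits stays in its vacuum. So $PBP$ is a spin-independent matrix in the lengths, with boundedly many entries per row. Its entries depend on the initial lengths only through $\min(\ell_k,r+1)$. We therefore need to estimate only finitely many numbers, and may use one fixed large ring. No process of order $r$ winds around it, so we may attach the oscillators to fixed lattice sites.

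Let $\sigma_i$ be the hole numbers of a configuration, let $|\sigma\rangle$ be its state with $\mathcal N=0$, and put $b_i=a_i+\eta\sigma_i$. Then

$$
\mathcal N=\sum_i\big[\eta^2(q_i-\sigma_i)^2+\eta(q_i-\sigma_i)(b_i+b_i^\dagger)+b_i^\dagger b_i\big]. \tag{10}
$$

Use the basis formed by hole configurations $q$ and number states of the $b_i$. Call an $\eta$-dependent vector *localized at $\sigma$* if it has a norm-asymptotic expansion in $1/\eta$ whose coefficients are fixed finite combinations of these basis states. Its overlap with $|\sigma'\rangle$, for $\sigma'\ne\sigma$, is then smaller than any power of $1/\eta$. We write this as $O(\eta^{-\infty})$.

Hopping preserves localization. So do $P_X$ and $G_X$, as we see by considering each $q$ separately. If $q=\sigma$ on the sites of $X$, both operators are diagonal in the basis. Otherwise the $\eta^2$ term in $\mathcal N_X$ is nonzero, and $\mathcal N_X$ has a formal inverse in powers of $1/\eta$. Truncating it solves $\mathcal N_X\psi'=\psi$ to any desired order. Since $\|G_X\|\le1$, it follows that $P_X\psi=O(\eta^{-\infty})$ and that the formal inverse gives the expansion of $G_X\psi$.

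Consequently, all off-diagonal entries of the blocks $PBP$ are $O(\eta^{-\infty})$. Let $\Phi(\sigma)$ be the sum of their diagonal entries. By (9),

$$(\mathcal N+T)W|\sigma\rangle=\Phi(\sigma)W|\sigma\rangle$$

holds through degree $r$ in $t$, up to $O(\eta^{-\infty})$. Take scalar products with the basis states. The resulting equations are the Rayleigh-Schrödinger (RS) equations for (10) perturbed by $T$, read as formal series in $1/\eta$. The formal operator (10) has the one-dimensional kernel $|\sigma\rangle$ and is invertible on its complement. The RS energy is therefore unique, and it is the asymptotic expansion of $\Phi(\sigma)$.

*Step 3: the size of the RS coefficients.* Put $z=t/\eta^2$, and consider the finite matrix

$$
M(u)=T/\eta^2+\sum_i(q_i-\sigma_i+u_i)^2, \tag{11}
$$

which describes static displacements $u_i$. For small $z$ and $u$, its lowest eigenvalue is simple. At $z=0$ this eigenvalue is $\sum u_i^2$, so it has an analytic stationary point $u(z)$ with $u(0)=0$. Let $\mathcal E_\sigma(z)$ be the stationary value and $v$ the normalized eigenvector. Stationarity means $\langle v|q_i-\sigma_i+u_i|v\rangle=0$.

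The shift $b_i\to b_i+\eta u_i(z)$ is a similarity transformation of formal series in $z$. It turns $\mathcal N+T$ into $\eta^2M+\eta Y+\nu$, where

$$Y=\sum_i(q_i-\sigma_i+u_i)(b_i+b_i^\dagger),\qquad \nu=\sum_ib_i^\dagger b_i,\qquad \langle v|Y|v\rangle=0.$$

Write the eigenvalue as $\eta^2\mathcal E_\sigma+E'$ and the eigenvector as $v\otimes\chi+\eta^{-1}\chi'$, with $\langle v|\chi'=0$. With $\Pi=1-|v\rangle\langle v|$, the eigenvalue equation becomes

$$
\begin{aligned}
(\nu-E')\chi+\langle v|Y\chi'&=0,\\
\big[M-\mathcal E_\sigma+\eta^{-1}\Pi Y+\eta^{-2}(\nu-E')\big]\chi'+Y(v\otimes\chi)&=0.
\end{aligned}\tag{12}
$$

At $z=0$ these equations decouple, because $Yv=0$. At each order in $z$, the second determines $\chi'$ by inverting $\sum(q_i-\sigma_i)^2+O(1/\eta)$ on configurations $q\ne\sigma$. The first determines $E'$ and $\chi$ by inverting $\nu$ off its vacuum. No positive power of $\eta$ arises. Writing $[t^j]$ for a Taylor coefficient, we conclude that

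$$
[t^j]\,\Phi(\sigma)=\eta^{2-2j}\big([z^j]\,\mathcal E_\sigma+O(\eta^{-2})\big),\qquad j\le r. \tag{13}
$$

The same argument applies with a separate hopping on each lattice bond. The RS energy is additive over disconnected pieces, and on an open piece it is even in each hopping. A contributing monomial is therefore supported on an interval, contains each bond of it at least twice, and depends only on the holes in it.

By inclusion-exclusion, the RS energy is then a sum of translation-invariant potentials, one for each set of holes. By (13), a set of diameter $d\ge1$ has a potential of order at most $\eta^{2-4d}$. It does not appear through degree $r$ if $2d>r$.

*Step 4: the pair potential.* Take holes at sites $0$ and $d$. Let $y_i$ be the square of the variable $z$ on the bond $(i-1,i)$. We need the coefficient of $y_1\cdots y_d$ in $\mathcal E_\sigma$, so we work on the interval $[0,d]$ and discard every $y_i^2$. The calculation resembles the large-$U$ expansion of the Falicov-Kimball chain [13], with lattice relaxation added.

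In (11) the holes are free fermions with site energies $\omega_i=1-2\sigma_i+2u_i$. Their one-particle determinant at energy $w$, divided by $\prod(w-\omega_i)$, is a sum over sets of disjoint bonds. Each bond has weight $-y_i/[(w-\omega_{i-1})(w-\omega_i)]$. In the logarithm of this sum, an interval $I$ of $|I|$ bonds has coefficient $(-1)^{|I|-1}$. Integrating around the occupied levels gives the lowest eigenvalue of $M$ as $\sum u_i^2+\Xi(u)$, where

$$
\Xi=\sum_Ic_I\prod_{(i-1,i)\subset I}y_i,\qquad 
c_I=\oint\frac{dw}{2\pi \mathrm i}\prod_{(i-1,i)\subset I}\frac1{(w-\omega_{i-1})(w-\omega_i)} . \tag{14}
$$

The contour encloses $-1$ but not $+1$. Hence $c_I=0$ unless $I$ contains a hole.

The stationary value is $\Xi(0)-\frac14|\nabla\Xi(0)|^2$, plus terms with three or more factors of $\Xi$. The latter drop out, because among three intervals containing $0$ or $d$, two share a bond. Three contributions remain:

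- The double pole gives $c_{[0,d]}(0)=4(d-1)4^{-d}$.
- For $0<i<d$, we have $\partial c_{[0,i]}/\partial u_i=2\cdot4^{-i}$ and $\partial c_{[i,d]}/\partial u_i=2\cdot4^{i-d}$ at $u=0$. The gradient term thus gives $-2(d-1)4^{-d}$.
- A single hole at either end gives $-2\cdot4^{-d}$. Both single-hole terms must be subtracted.

The total is $2(d+1)4^{-d}$. The pair potential is therefore

$$
2(d+1)4^{-d}\eta^2z^{2d}\,[1+O(\eta^{-2})]=V_{d-1}\,[1+O(\eta^{-2})]. \tag{15}
$$

*Step 5: collecting the errors.* Assign each set of two or more holes to the cell following its first hole. The pair bounding cell $k$ gives (15) with $d=\ell_k+1$. Every other set assigned to that cell has larger diameter and contributes $O(\eta^{-4}V_{\ell_k})$. If $2(\ell_k+1)>r$, then $V_{\ell_k}$ itself is $O(\eta^{-r-1})$. These errors obey (7).

Let $\Delta$ be the difference between $\Phi$ and its RS series, truncated at high order in $1/\eta$. It is a sum of finite-range functions of the variables $\min(\ell_k,r+1)$. Expand $\Delta$ by inclusion-exclusion about the configuration in which all these variables equal $r+1$. Each nonconstant term is supported on a bounded arc and is independent of large $K$. It is a finite signed sum of values of $\Delta$ on our fixed ring, so it is $O(\eta^{-r-1})$.

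Let $F$ be the diagonal of a block $PBP$, viewed as a function of the lengths. Then $|F|\le C/\eta$, and

$$PBP+QBQ=F+Q(B-F)Q+O(\eta^{-\infty}).$$

The middle term is bounded in form by $C\mathcal N_X/\eta$. The remainder $B_{rk}$ is bounded in form by $C\eta^{-r-1}(\mathcal N_X+1)$.

It remains to transform the exchange. The operator $A_j$ commutes with all $P_X$ and $G_X$. The commutator $[A_j,T_k]$ consists of hops multiplied by bounded spin operators, so it obeys (8) up to a constant. Step 1 used only (8), and it remains valid under $T_k\to T_k+w[A_j,T_k]$ with $|w|\le1$. The derivative of $S_k$ at $w=0$ is $[A_j,S_k]$, so Cauchy's estimate gives $\|[A_j,S_k]\|\le C/\eta$. Only boundedly many factors of $W$ touch cell $j$. Hence $\|W^\dagger A_jW-A_j\|\le C/\eta$, which completes (6) and (7).

Finally, conjugation by $e^{\ell_j}$ leaves $P_X$, $G_X$, $A_k$ and all functions of the lengths unchanged. It multiplies each hop by at most $e$. All the bounds therefore survive it. ∎

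We can now locate the phase boundary.

*Proof of (a) and (b).* Choose $r=4m+10$, so that $\eta^{-r}\le CV_{m+2}$. Put $\gamma=J+V_{m+2}$ and take $0<p\le\gamma$. Define

$$f(\ell)=V_\ell+Js_\ell+p\ell,\qquad f_0=\min_\ell f(\ell)\le f(m+2)\le C\gamma,$$

$$h_k=\mathcal N_k+JA_k+V_{\ell_k}+p\ell_k-f_0\ \ge\ f(\ell_k)-f_0\ \ge\ 0 .$$

Up to a constant, (6) is $H'=\sum_k(h_k+R_k)$. Since $A_k\ge0$, the bound (7) becomes

$$
|\langle R_k\rangle|\le\frac C\eta\Big(\gamma+\sum_{j\in X_k}\langle h_j\rangle\Big). \tag{16}
$$

Let $\Psi$ be a ground state of $H'$ with definite $N$ and energy $E_0$. To control rare but very long cells, fix $k$ and let $\Psi_\lambda$ be the normalized vector proportional to $e^{\lambda\ell_k}\Psi$, with $\lambda=0$ or $1$. Put $\alpha=\max_j\langle h_j\rangle_{\Psi_\lambda}$.

The vector $\Psi_\lambda$ is an eigenvector of $e^{\lambda\ell_k}H'e^{-\lambda\ell_k}$ with eigenvalue $E_0$. This operator differs from $H'$ in boundedly many $R_j$, and these still obey (16). Hence

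$$\langle H'\rangle_{\Psi_\lambda}\le E_0+C(\gamma+\alpha)/\eta.$$

Now trace out a cell $j$ that attains the maximum, and replace it by a zero-energy state of $h_j$. This is allowed because $N$ is unrestricted. It lowers $\sum\langle h_j\rangle$ by $\alpha$ and changes $\sum\langle R_j\rangle$ by at most $C(\gamma+\alpha)/\eta$. The new energy is at least $E_0$, so $\alpha\le C(\gamma+\alpha)/\eta$. For large $\eta$ this gives

$$
\langle f(\ell_k)-f_0\rangle_{\Psi_\lambda}\le\alpha\le C\gamma/\eta. \tag{17}
$$

Suppose that $J\ge(1+\theta)J_m$. By Lemma 1, $s_\ell\ge s_{m+2}$ for every $\ell>m$. Therefore

$$
f(\ell)-f(m)\ge J(s_{m+2}-s_m)-V_m\ge c\gamma\qquad(\ell>m). \tag{18}
$$

By (17), the probability of $\ell_k>m$ in $\Psi_1$ is at most $C/\eta$. In terms of $\rho=\langle e^{2\ell_k}\mathbf 1_{\ell_k>m}\rangle_\Psi$, this gives $\rho\le(C/\eta)(e^{2m}+\rho)$. Thus $\langle\ell_k\rangle_\Psi\le m+\rho\le m+C/\eta$, uniformly in $p$. Criterion (I) gives (a).

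Suppose instead that $J\le(1-\theta)J_m$, so that $\gamma\le CV_m$. Then

$$
f(\ell)-f(m+2)\ge c\gamma-(m+2)p\qquad(\ell<m+2). \tag{19}
$$

There are three cases:

- For $\ell=m+1$, use $s_{m+1}>s_{m+2}$ and $V_{m+1}/V_{m+2}\to\infty$.
- For $\ell=m$, the difference at $p=0$ is at least $\theta V_m-V_{m+2}$.
- For $\ell<m$, use $V_\ell/V_m\to\infty$.

Take $p$ to be a small fixed multiple of $\gamma$. By (17) with $\lambda=0$, the probability of $\ell_k<m+2$ is at most $C/\eta$. Hence $\langle\ell_k\rangle_\Psi\ge m+2-C/\eta$, and criterion (II) gives (b). ∎

We turn to the hole-rich phase and its gaps. We use Theorem 1 of Yarotsky [14], which concerns translation-invariant periodic chains with possibly infinite-dimensional site spaces. Suppose that the finite-range terms $h_x$ are diagonal in a product basis. Suppose that each has the same product vector as its unique zero-energy ground state on its support, with gap at least 1. Let the perturbations $\phi_x$, on the same supports, obey $|\langle\phi_x\rangle|\le\beta_0\langle h_x+1\rangle$. If $\beta_0$ is below a threshold depending only on the range, then $\sum(h_x+\phi_x)$ has a unique, gapped ground state.

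*Proof of (c).* Assume first that $J\le1$, which is automatic for $m\ge2$ and large $\eta$. Use (18) and, if $m\ge2$, also (19) with $m$ replaced by $m-2$. They give $f(\ell)-f(m)\ge cJ$ for all $\ell\ne m$, provided $p\le c'J$ with $c'$ small.

An open Heisenberg chain of even length has a unique singlet ground state [15]. So $h_k$ has a unique ground state, with $\ell_k=m$, and a gap of at least $cJ$. This and (16) remain true if we add a field term $-gS^z_k$ to $h_k$, with $|g|\le2p$. The reason is that $p\ell_k-gS_k^z$ is nonnegative and equals $pm$ in the singlet. The total field term commutes with $W$.

Group the cells into blocks, so that the $R_k$ become translation invariant and couple only adjacent blocks. Divide the Hamiltonian by $cJ$. By (16), Yarotsky's theorem applies with $\beta_0=O(1/\eta)$. It also applies when the $R_k$ are scaled by any factor in $[0,1]$. The ground state stays unique and isolated along this path, so it keeps the quantum numbers $N=mK$ and $S^z=0$.

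Criteria (I) and (II) now give $x_c=m$. Moreover, let $E(N,S^z)$ be the lowest energy of (4) at $p=0$ in a given sector. Taking $g=\pm2p$, we have shown that

$$
E(N,S^z)-E(mK,0)\ge p\,(mK-N)+2p|S^z|\qquad(0<p\le c'J). \tag{20}
$$

For $m\ge2$, the slope of $\varphi$ is thus zero above $x=m$ and at most $-c'J$ below it. This is the charge gap. The last term of (20) is the spin gap.

For $m=0$ it remains to allow $J>1$. Since $A_k\ge0$, increasing $J$ lowers no energy, and it leaves the sector $N=0$ unchanged. The ground state therefore stays in that sector. ∎

Finally, consider the isotope effect, now at *arbitrary* coupling and frequency. Let $J_s$ be the threshold for complete separation. Since $\tilde e$ is convex and vanishes at $\delta=0$ and $1$, we have $\tilde e\le0$. Separation is complete exactly when $\tilde e\equiv0$. Also, $\tilde e$ is nondecreasing in $J$, because $A_k\ge0$.

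Rotate every second spin of the ordered electron sequence. All off-diagonal electronic matrix elements on the open chain are then nonpositive. Integrating out the oscillators gives

$$
\frac{Z}{Z_{\rm ph}}=\int d\mu\;\exp\Big[-\beta E_B\sum_{i,\omega}\frac{\omega^2}{\omega^2+\Omega^2}\,|\hat q_i(\omega)|^2\Big]. \tag{21}
$$

Here $\hat q_i(\omega)=\beta^{-1}\int_0^\beta q_i(\tau)e^{\mathrm i\omega\tau}d\tau$, and $\omega$ runs over bosonic Matsubara frequencies. The world-line measure $\mu$ of the pure $t$-$J$ chain is positive and independent of $E_B$ and $\Omega$. Hence $\tilde e$ is nondecreasing in $E_B$ and nonincreasing in $\Omega$. It follows that $J_s$ is *nonincreasing in $E_B$ and nondecreasing in $\Omega$*. For complete separation, this establishes at all couplings the direction of the shift seen in Ref. [2]. Since $E_B$ does not depend on the ionic mass, a heavier isotope cannot raise $J_s$.

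These results show that mass enhancement alone does not set the PS boundary at strong coupling. Replacing $t$ by $te^{-E_B/\Omega}$ would predict an exponentially small $J_c$, whereas at fixed doping it is a power of $t/E_B$. On the other hand, $m$ is arbitrary. The smallest $J$ at which PS occurs at *some* doping therefore falls faster than every power.

The SC strip does not simply follow the boundary either. At $\delta=1/(m+1)$ with even $m\ge2$, the chain is incompressible from $J=(1+\theta)J_m$ up to $(1-\theta)J_{m-2}$. It is phase separated above $(1+\theta)J_{m-2}$. Since $\theta$ is arbitrary, a metallic strip with Luttinger exponent $K_\rho>1$ bordering PS must have vanishing relative width at these dopings.

The theorem is asymptotic. We have not estimated how large $E_B$ must be, so it gives no numerical correction to the data of Ref. [2] at $E_B\le0.75t$. It also does not exclude coexistence between two doped phases below $J_c$. Both questions, and the analogous problem in two dimensions, remain open.

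---

[1] M. Ogata et al., Phys. Rev. Lett. **66**, 2388 (1991); A. Moreno, A. Muramatsu, and S. R. Manmana, Phys. Rev. B **83**, 205113 (2011).

[2] R. Fehrenbacher, arXiv:cond-mat/9605190.

[3] S. Reja, S. Yarlagadda, and P. B. Littlewood, arXiv:1012.2542; arXiv:1111.6148.

[4] Z. Han, S. A. Kivelson, and H. Yao, Phys. Rev. Lett. **125**, 167001 (2020). For earlier strong-coupling expansions, see J. E. Hirsch and E. Fradkin, Phys. Rev. B **27**, 4302 (1983), and J. K. Freericks, Phys. Rev. B **48**, 3881 (1993).

[5] S. A. Kivelson, V. J. Emery, and H. Q. Lin, Phys. Rev. B **42**, 6523 (1990); M. Troyer et al., Phys. Rev. B **48**, 4002 (1993).

[6] S. Jiang and T. Shi, arXiv:2607.08176.

[7] L. P. Pryadko, S. Kivelson, and D. W. Hone, Phys. Rev. Lett. **80**, 5651 (1998).

[8] F. Anfuso and S. Eggert, arXiv:cond-mat/0512001.

[9] L. Hulthén, Ark. Mat. Astron. Fys. **26A**, No. 11 (1938); C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 and 327 (1966).

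[10] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[11] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[12] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); S. Del Vecchio, J. Fröhlich, A. Pizzo, and S. Rossi, Commun. Math. Phys. **381**, 1115 (2021).

[13] P. Lemberger, J. Phys. A **25**, 715 (1992).

[14] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006), arXiv:math-ph/0412040.

[15] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).
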